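\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\def\g{\gamma}
\def\R{\mathbb{R}}
\def\hf{\tfrac12}
\def\la{\langle}
\def\ra{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{center}{\bf\large Contour shifts and $B_n$ Toda wave functions}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short direct proof that the Mellin--Barnes integral of Galiullin, Khoroshkin and Lyachko is an eigenfunction of the $B_n$ Toda Hamiltonian. It uses only basic properties of the Gamma function, Cauchy's theorem and Lagrange interpolation.
\end{abstract}

\section{Introduction}

Kharchev and Lebedev \cite{KL} wrote the wave functions of the open $GL(n)$ Toda chain as Mellin--Barnes integrals, and Gerasimov, Kharchev and Lebedev \cite{GKL} explained these integrals through Gelfand--Tsetlin representations. For the $B_n$ chain, Iorgov and Shadura \cite{IS} found an integral expansion in $GL(n)$ wave functions. Belousov, Derkachov and Khoroshkin \cite{BDK} recently extended it to $BC_n$. A series analog for the $q$-Toda chain was proved by Hoshino, Ohkubo and Shiraishi \cite{HOS}.

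In the paper \cite{GaKL} Galiullin, Khoroshkin and Lyachko introduced an $n^2$-fold integral over orthogonal Gelfand--Tsetlin arrays and showed that it solves the $B_n$ Toda equation \cite[Theorem 2]{GaKL}. Their proof builds a representation of $so(2n+1)$ from the Zhelobenko--Stern formulas. It then needs two Whittaker vectors, the action of the Cartan subalgebra on them, an invariant pairing and the value of the Casimir element. Their paper also opens a second route: integrate out the even rows by Gustafson's formula \cite{Gu} and apply \cite{IS}. That route relies on the action of the monodromy matrix on $GL(n)$ wave functions.

The purpose of this note is to prove the theorem from the integrand alone. We shift one integration variable by a unit step and sum over the variables of its row. This gives one quadratic relation for each row of the array, and the Toda equation is a telescoping sum of these relations. No Lie algebra, Lax matrix, integral evaluation or induction on $n$ is needed. Whittaker vectors and higher Hamiltonians, which the earlier methods also reach, are not part of the theorem and are not considered here.

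The tools are borrowed. A contour shift followed by interpolation is the method of \cite[Section 5]{KL}. The closest earlier computation is \cite[Appendix B]{IS}, where the interpolation is done in squared variables. Deriving relations between moments from the vanishing integral of a total derivative or difference is familiar from Aomoto's work \cite{A} and from discrete loop equations \cite{BGG,DK}. What we add is a choice of multipliers which lets this method work on every row of the orthogonal array, on the original contour and without crossing a pole. Our convergence bound is of the same kind as those in \cite[Appendix A]{IS} and \cite{GaKL}; we prove it by a counting argument.

\section{Mellin--Barnes integral}

\subsection{Integral formula}

Fix $c>0$ and $x=(x_1,\ldots,x_n)\in\R^n$. Consider an array $\g_{r,j}$ with rows $r=1,\ldots,2n$, where row $r$ has $m_r=\lceil r/2\rceil$ entries. The top row $r=2n$ consists of spectral parameters. They may be real or, more generally, satisfy $|\Im\g_{2n,j}|<c/2$. The other $n^2$ entries are real integration variables. For $1\le j\le k\le n$ put
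\[
a_{kj}=\frac{\g_{2k-1,j}}{ic},\qquad b_{kj}=\frac{\g_{2k,j}}{ic},
\]
and, with $s_0=0$ and $x_{n+1}=0$,
\[
s_k=\sum_{j=1}^k a_{kj},\qquad p_k=s_{k-1}-s_k+k-1,\qquad q_k=\frac{e^{x_k-x_{k+1}}}{c^2}.
\]
We write $\Gamma(u\pm v)=\Gamma(u+v)\Gamma(u-v)$. In this notation the integral of \cite[Section 4.2]{GaKL} is $\Psi(x)=\int_{\R^{n^2}}F\,d\g$, where
\begin{equation}\label{F}
\begin{split}
F={}&c^{2(s_1+\dots+s_n)}\,e^{p_1x_1+\dots+p_nx_n}\prod_{k=1}^n\mu_k\prod_{k=1}^{n-1}\nu_k\\
&\times\prod_{k=1}^n\prod_{j=1}^k\Big(\prod_{l=1}^k\Gamma(\hf+a_{kj}\pm b_{kl})\prod_{l=1}^{k-1}\Gamma(\hf-a_{kj}\pm b_{k-1,l})\Big)
\end{split}
\end{equation}
and
\[
\mu_k=\prod_{j<l}\big|\Gamma(a_{kj}-a_{kl})\Gamma(1+a_{kj}+a_{kl})\big|^{-2},\qquad
\nu_k=\prod_j|\Gamma(2b_{kj})|^{-2}\prod_{j<l}\big|\Gamma(b_{kj}\pm b_{kl})\big|^{-2}.
\]
For imaginary $w$ the reflection formula gives $|\Gamma(w)|^{-2}=-w\sin(\pi w)/\pi$ and $|\Gamma(1+w)|^{-2}=\sin(\pi w)/(\pi w)$. Hence, up to constant factors,
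\begin{equation}\label{mu}
\mu_k=\prod_{j<l}\frac{a_{kj}-a_{kl}}{a_{kj}+a_{kl}}\,\sigma(a_{kj},a_{kl}),\qquad
\nu_k=\prod_j b_{kj}\sin(2\pi b_{kj})\prod_{j<l}(b_{kj}^2-b_{kl}^2)\,\sigma(b_{kj},b_{kl}),
\end{equation}
where $\sigma(z,w)=\sin\pi(z-w)\,\sin\pi(z+w)$ is antisymmetric and $1$-periodic in $z$. From now on $\mu_k$ and $\nu_k$ denote the entire functions \eqref{mu}.

The first two factors in \eqref{F} equal $e^{\sum_k(k-1)x_k}\prod_kq_k^{-s_k}$. So their dependence on $a_{kj}$ is through $q_k^{-a_{kj}}$.

\subsection{Convergence and shifts of the contour}

Call $G$ a \emph{modification} of $F$ if it is obtained from the product \eqref{F}, \eqref{mu} by some (possibly none) of the following changes:
\begin{itemize}
\item adding $1$ to the arguments of some Gamma functions;
\item omitting some of the factors $a_{kj}-a_{kl}$, $\ b_{kj}$, $\ b_{kj}^2-b_{kl}^2$;
\item replacing some of the factors $\dfrac{\sin\pi w}{w}$, where $w=a_{kj}+a_{kl}$, by $\dfrac{\sin\pi w}{w(w-1)}$.
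\end{itemize}
The last function is still entire. Thus $G$ is holomorphic wherever the arguments of its Gamma functions have positive real parts. Let $Y$ be the largest of the numbers $|\Im a_{kj}|$, $|\Im b_{kj}|$.

\begin{lemma}\label{bound}
Let $G$ be a modification of $F$. Let $x$ and the real parts of the $a_{kj}$, $b_{kj}$ range over a compact set on which the arguments of all Gamma functions in $G$ have positive real parts. Then, for some constant $C$,
\[
|G|\le C(1+Y)^Ce^{-\pi Y}.
\]
\end{lemma}

The proof is in Appendix A. It follows that the integral
\[
\la f\ra=\int_{\R^{n^2}}fF\,d\g
\]
converges absolutely for every polynomial $f$, and that $\Psi=\la1\ra$ may be differentiated under the integral sign. The derivative $\partial/\partial x_k$ multiplies the integrand by $p_k$.

Now let $z$ be one of the integration variables $a_{kj}$, $b_{kj}$, and keep the others on the imaginary axis. Suppose that the Gamma functions of a modification $G=G(z)$ have arguments with positive real parts for $0\le\Re z\le1$. Then Lemma \ref{bound}, Cauchy's theorem in this strip and Fubini's theorem give
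\begin{equation}\label{shift}
\int_{\R^{n^2}}G(z+1)\,d\g=\int_{\R^{n^2}}G(z)\,d\g ,
\end{equation}
and both integrals converge absolutely.

\section{Relations for the rows}

We need one algebraic identity. For distinct $t_1,\ldots,t_k$ and a polynomial $f(t)=f_0t^k+f_1t^{k-1}+\cdots$,
\begin{equation}\label{L}
\sum_{j=1}^k\frac{f(t_j)}{\prod_{l\ne j}(t_j-t_l)}=f_1+f_0\sum_{j=1}^kt_j .
\end{equation}
Indeed, both sides are the coefficient of $t^{k-1}$ in $f(t)-f_0\prod_j(t-t_j)$; the left side computes it by Lagrange's formula. Set
\[
U_k^\pm=\sum_{j=1}^k(a_{kj}\pm\hf)^2,\qquad V_k=\sum_{j=1}^kb_{kj}^2 .
\]
In the two proofs below, $K$ denotes the product of all factors of $F$ that do not depend on $z$. Identities with denominators are used outside the null set where a denominator vanishes.

\subsection{Odd rows}

\begin{proposition}\label{odd}
For $1\le k\le n$ we have $\ q_k\Psi=\la U_k^+-V_k\ra$.
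\end{proposition}

\begin{proof}
Write $a_j=a_{kj}$ and $t_j^\pm=(a_j\pm\hf)^2$, so that $t_j^\pm-t_l^\pm=(a_j-a_l)(a_j+a_l\pm1)$. Put $P_k(t)=\prod_{l=1}^k(t-b_{kl}^2)$, $P_0=1$, and
\[
R_j^-=\frac{P_{k-1}(t_j^-)}{\prod_{l\ne j}(t_j^--t_l^-)},\qquad
R_j^+=\frac{P_k(t_j^+)}{\prod_{l\ne j}(t_j^+-t_l^+)} .
\]
By \eqref{L},
\begin{equation}\label{sums}
\sum_jR_j^-=1,\qquad \sum_jR_j^+=U_k^+-V_k .
\end{equation}
As a function of $z=a_j$, the integrand is
\[
F=Kq_k^{-z}\prod_{l=1}^k\Gamma(\hf+z\pm b_{kl})\prod_{l=1}^{k-1}\Gamma(\hf-z\pm b_{k-1,l})\prod_{l\ne j}\frac{z-a_l}{z+a_l}\,\sigma(z,a_l).
\]
Since $(u^2-b^2)\Gamma(u\pm b)=\Gamma(u+1\pm b)$, we obtain
\begin{align*}
R_j^-F&=Kq_k^{-z}\prod_{l=1}^k\Gamma(\hf+z\pm b_{kl})\prod_{l=1}^{k-1}\Gamma(\tfrac32-z\pm b_{k-1,l})\prod_{l\ne j}\frac{\sigma(z,a_l)}{(z+a_l)(z+a_l-1)},\\
R_j^+F&=Kq_k^{-z}\prod_{l=1}^k\Gamma(\tfrac32+z\pm b_{kl})\prod_{l=1}^{k-1}\Gamma(\hf-z\pm b_{k-1,l})\prod_{l\ne j}\frac{\sigma(z,a_l)}{(z+a_l)(z+a_l+1)}.
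\end{align*}
Call the first line $G(z)$. The second line is then $q_kG(z+1)$. The function $G$ is a modification of $F$, and its Gamma arguments have positive real parts for $0\le\Re z\le1$. So \eqref{shift} gives $\la R_j^+\ra=q_k\la R_j^-\ra$. Sum over $j$ and use \eqref{sums}.
\end{proof}

\subsection{Even rows}

\begin{proposition}\label{even}
For $1\le k\le n-1$ we have $\ 2\la V_k\ra=\la U_k^++U_{k+1}^--(p_{k+1}+\hf)^2\ra$.
\end{proposition}

\begin{proof}
Write $b_j=b_{kj}$, and let $\alpha_1,\ldots,\alpha_{2k+1}$ be the numbers
\[
\hf+a_{k1},\ \ldots,\ \hf+a_{kk},\qquad \hf-a_{k+1,1},\ \ldots,\ \hf-a_{k+1,k+1}.
\]
Put
\[
A(u)=\prod_{m=1}^{2k+1}(\alpha_m+u),\qquad R_j^\pm=\frac{A(\pm b_j)}{b_j\prod_{l\ne j}(b_j^2-b_l^2)} .
\]
As a function of $z=b_j$, the integrand is
\[
F=K\prod_m\Gamma(\alpha_m\pm z)\cdot z\sin(2\pi z)\prod_{l\ne j}(z^2-b_l^2)\,\sigma(z,b_l).
\]
Therefore $R_j^-F=G(z)$ and $R_j^+F=G(z+1)$, where
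\[
G(z)=K\prod_m\Gamma(\alpha_m+z)\Gamma(\alpha_m+1-z)\cdot\sin(2\pi z)\prod_{l\ne j}\sigma(z,b_l).
\]
This is a modification of $F$, and \eqref{shift} applies because $\Re\alpha_m=\hf$. Hence $\la R_j^+-R_j^-\ra=0$.

Next, $(A(u)-A(-u))/u=2u^{2k}+2e_2u^{2k-2}+\cdots$ is a polynomial in $u^2$, with $e_2=\sum_{m<m'}\alpha_m\alpha_{m'}$. So \eqref{L} with $t_j=b_j^2$ gives $\sum_j(R_j^+-R_j^-)=2V_k+2e_2$, and thus $\la2V_k+2e_2\ra=0$. It remains to note that
\[
2e_2=\Big(\sum_m\alpha_m\Big)^2-\sum_m\alpha_m^2=(p_{k+1}+\hf)^2-U_k^+-U_{k+1}^- .\qedhere
\]
\end{proof}

\section{Toda equation}

The Hamiltonian, in the normalization of \cite{GaKL}, is
\[
H_{B_n}=\sum_{k=1}^n\Big(-\frac{\partial^2}{\partial x_k^2}+(2n-2k+1)\frac{\partial}{\partial x_k}\Big)+\frac{2}{c^2}\sum_{k=1}^{n-1}e^{x_k-x_{k+1}}+\frac1{c^2}e^{x_n}.
\]
Its potential equals $2q_1+\dots+2q_{n-1}+q_n$. The following is Theorem 2 of \cite{GaKL}, with the factor $\Psi$ restored on the right side.

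\begin{theorem}
Let $n\ge1$, $c>0$ and $|\Im\g_{2n,j}|<c/2$ for all $j$. The integral $\Psi(x)$ converges absolutely, is smooth on $\R^n$, and satisfies
\[
H_{B_n}\Psi=\Big(\frac1{c^2}\sum_{j=1}^n\g_{2n,j}^2+\frac{n(2n-1)(2n+1)}{12}\Big)\Psi .
\]
\end{theorem}

\begin{proof}
Convergence and smoothness follow from Lemma \ref{bound}. Propositions \ref{odd} and \ref{even} give
\[
2q_k\Psi=\la U_k^+-U_{k+1}^-+(p_{k+1}+\hf)^2\ra\quad(k<n),\qquad q_n\Psi=\la U_n^+-V_n\ra .
\]
Add these relations. Since $U_1^-=(p_1+\hf)^2$ and $U_k^+-U_k^-=2s_k$, the result is
\[
(2q_1+\dots+2q_{n-1}+q_n)\Psi=\Big\la\sum_{k=1}^n\big(2s_k+(p_k+\hf)^2\big)-V_n\Big\ra .
\]
The derivatives in $H_{B_n}$ contribute $\la\sum_k(-p_k^2+(2n-2k+1)p_k)\ra$. The squares cancel, and
\[
H_{B_n}\Psi=\Big\la2\sum_{k=1}^n\big(s_k+(n-k+1)p_k\big)+\frac n4-V_n\Big\ra .
\]
Since $\sum_k(n-k+1)(s_{k-1}-s_k)=-\sum_ks_k$, the expression in brackets is the constant
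\[
2\sum_{k=1}^n(n-k+1)(k-1)+\frac n4-V_n=\frac{n^3-n}{3}+\frac n4+\frac1{c^2}\sum_{j=1}^n\g_{2n,j}^2 .
\]
Finally, $(n^3-n)/3+n/4=n(2n-1)(2n+1)/12$.
\end{proof}

\section{Examples}

$\mathbf{n=1}$. Write $a=a_{11}$ and $b=b_{11}$. Then $F=q_1^{-a}\,\Gamma(\hf+a\pm b)$, and the only relation is $q_1\Psi=\la(a+\hf)^2-b^2\ra$. The derivatives contribute $\la-a^2-a\ra$, so the eigenvalue is $\frac14-b^2=\frac14+\g_{21}^2/c^2$.

\medskip\noindent
$\mathbf{n=2}$. Keep $a$ and $b$ as above, and put $u=a_{21}$, $v=a_{22}$. The three rows of integration variables give
\begin{align*}
q_1\Psi&=\la(a+\hf)^2-b^2\ra,\\
-\la b^2\ra&=\la(\hf+a)(1-u-v)+(\hf-u)(\hf-v)\ra,\\
q_2\Psi&=\la(u+\hf)^2+(v+\hf)^2-V_2\ra .
\end{align*}
The derivatives contribute $\la-p_1^2+3p_1-p_2^2+p_2\ra$, where $p_1=-a$ and $p_2=1+a-u-v$. After adding $(2q_1+q_2)\Psi$, all integration variables cancel. What remains is $\frac52-V_2=\frac52+(\g_{41}^2+\g_{42}^2)/c^2$.

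\appendix
\section{Proof of Lemma \ref{bound}}

Let $y_{r,j}=|\Im(\g_{r,j}/ic)|$, so that $Y=\max y_{r,j}$. By Stirling's formula,
\[
|\Gamma(w)|\le C(1+|w|)^Ce^{-\pi|\Im w|/2}
\]
when $\Re w$ lies in a compact subset of $(0,\infty)$. The entire functions $\sin\pi w$, $\frac{\sin\pi w}{w}$ and $\frac{\sin\pi w}{w(w-1)}$ are bounded by $Ce^{\pi|\Im w|}$. Also, $|u+v|+|u-v|=2\max(|u|,|v|)$ for real $u,v$. Thus, up to polynomial factors, the contributions to the bound for $|G|$ are:
\begin{itemize}
\item $e^{-\pi\max(y,y')}$ from each pair of entries in adjacent rows;
\item $e^{2\pi\max(y,y')}$ from each unordered pair of entries in the same row $r<2n$;
\item $e^{2\pi y}$ from each entry of an even row $r<2n$.
\end{itemize}
The powers of the $q_k>0$ are bounded. Hence $|G|\le C(1+Y)^Ce^{-\pi S}$, where
\[
S=\sum_{r=1}^{2n-1}\Big(\sum_{j,l}\max(y_{r,j},y_{r+1,l})-\sum_{j\ne l}\max(y_{r,j},y_{r,l})-2\epsilon_r\sum_jy_{r,j}\Big),
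\]
with $\epsilon_r=1$ for even $r$ and $\epsilon_r=0$ for odd $r$. We must show that $S\ge Y$.

For $t\ge0$ let $N_r=N_r(t)$ be the number of $j$ with $y_{r,j}>t$. Write each term $y$ of $S$ as $\int_0^\infty\mathbf 1_{y>t}\,dt$ and count the pairs whose maximum exceeds $t$. This gives $S=\int_0^\infty S(t)\,dt$ with
\[
S(t)=\sum_{r=1}^{2n-1}\Big(m_{r+1}N_r+m_rN_{r+1}-N_rN_{r+1}-(2m_r-1+2\epsilon_r)N_r+N_r^2\Big).
\]
We have $2m_r-1+2\epsilon_r=m_{r-1}+m_{r+1}$, where $m_0=0$. So the linear terms telescope to $m_{2n-1}N_{2n}=nN_{2n}\ge N_{2n}^2$. Setting $N_0=N_{2n+1}=0$, we get
\[
S(t)\ge\sum_{r=1}^{2n}N_r^2-\sum_{r=1}^{2n-1}N_rN_{r+1}=\frac12\sum_{r=0}^{2n}(N_r-N_{r+1})^2\ge0 .
\]
For $t<Y$ some $N_r$ is nonzero. The integer sequence $N_0,\ldots,N_{2n+1}$ then has at least two nonzero jumps, so $S(t)\ge1$. Therefore $S\ge Y$. \hfill$\Box$

\end{document}
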